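# Deterministic Timed Automata: Learning in Polynomial Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deterministic timed automata (DTAs) extend finite automata with clocks whose resets are hidden from an observer. We determine when they can be learned in polynomial time from ordinary membership and equivalence queries. We first give a deterministic algorithm that learns any DTA in time polynomial in the size of its region graph. This is polynomial for each fixed number of clocks when constants are written in unary. We then show that one-clock DTAs are learnable in polynomial time even when constants are written in binary. Under standard cryptographic assumptions, polynomial time is impossible for two clocks with binary constants, and for an unbounded number of clocks with unary constants.

## 1 Introduction

The behaviour of a protocol or an embedded controller often depends on when its inputs arrive. Timed automata [1] are the standard model for verifying such systems, but a model has to be obtained before it can be checked.

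For untimed systems, Angluin's algorithm [3] infers a model in polynomial time from membership and equivalence queries. No comparable guarantee has been available for DTAs. The obstacle is that an answer to a query does not say which events reset a clock. Already for one clock, the known polynomial-time learners need a teacher who discloses the resets. Without that help, they search through exponentially many guesses [2, 8] or call an SMT solver [19].

Our tables resemble those that Zetzsche, Silva and Sammartino designed for Guarded Kleene Algebra with Tests [20]. Their algorithm $\mathsf{GL}^*$ replaces a cell that records the outcome for *every* valuation of the guards by a one-bit cell, whose column carries *one* valuation. It also leaves all-zero rows implicit. For timed words, a valuation describes how the times of a suffix interleave with those of a prefix. There are exponentially many interleavings, and we show that one per column is enough.

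Let the target have $n$ locations, $k$ clocks and constants at most $\kappa$. Let $\Sigma$ be its alphabet and $m$ the bit length of the longest counterexample. Our contributions are as follows.

- We show that a forgotten reset can be exposed by a pair of columns that works for every prefix of the same region type (Proposition 4.5).
- We learn every DTA in time polynomial in $n(k\kappa+2)^k$, $|\Sigma|$ and $m$. The hypotheses are DTAs with at most $k+1$ clocks (Theorem 5.2).
- We learn one-clock DTAs, with one-clock hypotheses, in time polynomial in their binary size and $m$ (Theorem 6.5).
- We show that the two remaining cases are as hard as predicting Boolean formulas (Theorem 7.1).

| Clocks | Unary constants | Binary constants |
|---|---|---|
| one | polynomial | polynomial |
| fixed $k\ge2$ | polynomial | cryptographically hard |
| unbounded | cryptographically hard | cryptographically hard |

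Both algorithms are deterministic and receive only $\Sigma$ as input. To our knowledge, none of the three polynomial entries was known.

## 2 Overview of the approach

We begin with the table that the two algorithms share, and then follow the first algorithm through an example.

### 2.1 The table

Rows are indexed by *points*. A point is a timed word together with the times that the learner remembers about it. The entry $p(f)$ of a point $p$ in a column $f$ is either undefined or the answer to one membership query. Each algorithm specifies the *successors* of a point, and when a point $s$ is *compatible* with $p$. Compatibility will imply that $s(f)$ is defined whenever $p(f)$ is.

The learner keeps a set $S$ of points, called *states*, and a set $E$ of columns. A state $s$ *covers* $p$ if it is compatible with $p$ and $s(f)=p(f)$ for all $f\in E$ with $p(f)$ defined. An additional symbol $\bot$ is compatible with every point and has all entries $0$. Transitions into $\bot$ are omitted from the hypothesis.

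**Algorithm 1.**

1. Set $W:=\emptyset$.
2. Start an *epoch*: let $S$ contain only the initial point, and $E$ only the empty column.
3. While some successor $p$ of a state is covered by no element of $S\cup\{\bot\}$, add $p$ to $S$.
4. Choose a cover for each successor and submit the resulting hypothesis. Stop if it is correct.
5. Derive a refinement from the counterexample, apply it, and return to step 3, or to step 2 if the refinement ends the epoch.

A *column refinement* is a column $f$ with $p(f)\ne s'(f)$, for some successor $p$ and its chosen cover $s'$. It is added to $E$. The set $W$ holds experiments that decide which times are remembered. Adding an element to $W$ ends the epoch.

In the analysis, each point has a *type*. Points of equal type are compatible and have equal entries. Types are defined from the target and are unknown to the learner.

**Lemma 2.1.** *Suppose that at most $T$ types occur and that each state has at most $D$ successors during an epoch. Then the epoch has at most $T$ states and $TD(T+1)$ column refinements.*

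*Proof.* A state covers every point of its own type, so no type is added twice. After a column refinement, $s'$ never again covers $p$ in that epoch. ∎

### 2.2 Example of execution

Let $L=\{(a,t)(b,1)\mid 0<t<1\}$. All initial rows are zero, so the first hypothesis accepts nothing. Suppose that the teacher returns $(a,\frac12)(b,1)$.

Since $W$ is empty, the learner remembers only the time $\frac12$ after reading $(a,\frac12)$. To test whether the time $0$ can be forgotten, it moves $b$ to $\frac34$. The answer changes. The learner records the experiment "put $b$ exactly one unit after the older time, and then slightly earlier" in $W$.

In the next epoch this experiment makes it remember both $0$ and $\frac12$. The same counterexample now yields the column "$b$ exactly one unit after the older time". Step 3 adds the states $(a,\frac12)$ and $(a,\frac12)(b,1)$, and the resulting hypothesis accepts $L$.

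In general an experiment may depend on several forgotten times at once, and then it cannot be repeated on another prefix. We avoid this by examining forgotten times in the order in which they were forgotten.

## 3 Preliminaries

This section fixes the model and recalls the region property of Alur and Dill [1].

### 3.1 Syntax

A *DTA* has finitely many locations and clocks, an initial location, a set of accepting locations, and finitely many transitions. A transition has a source, a letter, a guard, a set of clocks to reset, and a target. A guard is a conjunction of comparisons between a clock and a natural number. Transitions with the same source and letter have disjoint guards. If no transition applies, the run enters a rejecting sink, which we count as location $n+1$. We assume $k,\kappa\ge1$.

### 3.2 Semantics

A *timed word* is a sequence $u=(a_1,t_1)\cdots(a_r,t_r)$ with rational $0=t_0\le t_1\le\dots\le t_r$. Its *times* are $t_0,\dots,t_r$, and $\mathrm{end}(u)=t_r$. A *continuation* of $u$ is a sequence $e$ such that $ue$ is a timed word. We write $e+\delta$ for $e$ with $\delta$ added to every time.

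All clocks are reset at time $0$. The value of a clock is the time since its last reset. We write $L(u)\in\{0,1\}$ for the answer of the target on $u$. A membership query returns $L(u)$. An equivalence query on a DTA returns either *yes* or an arbitrary timed word on which that DTA is wrong.

The *phase* of $t$ is $t \bmod 1$, viewed as a point on a circle. We put
$$\langle d\rangle=\tfrac12(\lfloor d\rfloor+\lceil d\rceil).$$
Thus $\langle d\rangle$ determines how $d$ compares with every integer. Let $B$ be a set of times. Two sequences with times $(t_i)$ and $(t_i')$ are *$B$-equivalent* if they have the same letters and
$$\langle t_i-t_j\rangle=\langle t_i'-t_j'\rangle,\qquad \langle t_i-b\rangle=\langle t_i'-b\rangle\qquad\text{for all } i,j \text{ and } b\in B.$$
This relation depends only on the phases of $B$. A clock of the target is *active* after $u$ if its value is at most $\kappa$.

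**Lemma 3.1.** *Let $e$ be a continuation of $u$ with times $(t_i)$. Then $L(ue)$ is determined by the location and active clocks after $u$, the letters of $e$, the numbers $\langle t_i-t_j\rangle$, and the numbers $\langle t_i-\rho_x\rangle$, where $\rho_x$ is the last reset time of the active clock $x$.*

*In particular, if two $B$-equivalent continuations receive different answers, then some active clock was last reset at a phase that does not occur in $B$.*

*Proof.* Use induction along $e$. Each guard compares an integer at most $\kappa$ with one of the listed differences, or with a clock that already exceeds $\kappa$. ∎

The same argument applies to runs of a hypothesis. A timed word therefore matters only through the integer parts of its times and the order of their phases. We may store it in this form and realise it with denominators linear in its length.

## 4 The representation by anchors

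In this section we define points, columns and successors for any number of clocks. We then show how to detect that a point remembers too little.

### 4.1 Points and columns

**Definition 4.1.** A *point* is a pair $(u,A)$, where $A=\{c_1<\dots<c_l\}$ is a set of times of $u$ with $c_l=\mathrm{end}(u)$, and each $c_i$ is the latest time of $u$ with its phase. The $c_i$ are its *anchors*. The matrix $\langle c_i-c_j\rangle$ is its *shape*. Two points are *compatible* if they have the same shape. The initial point is $(\varepsilon,\{0\})$.

A *column* is a sequence of tuples $(a,i,d,z)$ with $a\in\Sigma$, $i\ge1$ and $d,z\in\mathbb Z$. Its *instance* at $(u,A)$ consists of the events $(a,\,c_i+d+z\eta)$, for sufficiently small $\eta>0$. The entry is $L(ue)$ if the instance $e$ exists and is a continuation of $u$. Otherwise it is undefined.

By Lemma 3.1, all sufficiently small $\eta$ give the same entry. Whether an entry is defined depends only on the shape.

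The *type* of $(u,A)$ consists of the location and active clocks after $u$, together with the numbers $\langle t-t'\rangle$, where $t,t'$ range over the anchors and the last reset times of active clocks. The number $\langle c_i+d+z\eta-\rho_x\rangle$ is determined by $\langle c_i-\rho_x\rangle$, $d$ and $z$, and similarly for differences between events. So by Lemma 3.1, *the type determines all entries*.

The phases of $u$ cut the circle into open arcs, which we call the *gaps* of $u$. A continuation is *anchored at $A$* if each of its phases is the phase of an anchor, or lies in a gap with such a phase as an endpoint. It is *standard* if each gap that it uses *begins* at the phase of an anchor.

Every anchored continuation is described by a column. In each gap, push its phases towards an anchor at one end, preserving their order. This changes no number $\langle t-t'\rangle$ in $ue$. For a standard continuation we can take all $z\ge0$. Conversely, instances of columns with all $z\ge0$ are standard.

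### 4.2 Separators and successors

The elements of $W$ test whether one particular anchor matters.

**Definition 4.2.** A *separator for the index $i$* is a pair $(f,f')$ of columns with the following form. All values $z$ in $f$ are even, and $f'$ arises from $f$ by replacing every tuple $(a,i,d,0)$ with $(a,i,d,\sigma)$, for one fixed $\sigma\in\{1,-1\}$. The separator *fires* at a point if both entries are defined and differ.

The learner also keeps an integer $K$, initially $1$. The *sample times* of a state $(u,A)$ are:

- the times $c_i+d$, with $d\in\mathbb Z$, that lie in $[\mathrm{end}(u),\mathrm{end}(u)+K]$;
- for each of these except the last, a slightly later time, in the gap of $u$ that begins there;
- the *tail* time $\mathrm{end}(u)+K+1$.

Fix a letter $a$ and a sample time $t$, and put $v=u(a,t)$. Obtain the *candidate set* $C$ from $A$ by deleting the anchor with the phase of $t$, if there is one, and adding $t$. The *successor* is $(v,A')$, where $A'$ consists of $t$ and those elements of $C$ for whose index some separator in $W$ fires at $(v,C)$.

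The next result says that the learner never remembers too much.

**Lemma 4.3.** *A successor has at most $k+1$ anchors, all within distance $\kappa$ of its end.*

*Proof.* Suppose that a separator for $c_i\in C$ fires. Its two instances are $B$-equivalent, where $B$ consists of the times of $v$ whose phase differs from that of $c_i$. By Lemma 3.1, an active clock was last reset at the phase of $c_i$. Since $c_i$ is the latest time with that phase, $t-c_i\le\kappa$. Distinct anchors have distinct phases, so they correspond to distinct clocks. ∎

If a successor has an anchor more than $K$ before its end, the learner doubles $K$ and starts a new epoch. By Lemma 4.3 this happens only when $K<\kappa$. Within an epoch we may therefore assume that all anchors of successors lie within $K$ of the end. In particular, a tail successor has just one anchor.

### 4.3 Finding separators

Fix a successor $(u,A)$ with $u=(a_1,t_1)\cdots(a_r,t_r)$. It was built from the initial point in $r$ steps, all with the same $W$. Let $u_j$, $C_j$ and $A_j$ be the prefix, candidate set and anchor set at step $j$.

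The phase of $t_j$ either occurs in $A_{j-1}$ or does not occur in $u_{j-1}$ at all. Hence a phase that has been dropped never returns. A phase of $u$ has *level* $j$ if it occurs in $C_j$ but not in $A_j$. It has level $r+1$ if it occurs in $A$.

An arbitrary phase is *$j$-anchored* if it is a phase of $u$ of level at least $j$, or lies in a gap of $u$ with such an endpoint. We first show that these phases can be described from the earlier point $(u_j,C_j)$.

**Lemma 4.4.** *Let $1\le j\le r$. If all phases of a continuation $e$ of $u$ are $j$-anchored, then $(a_{j+1},t_{j+1})\cdots(a_r,t_r)\,e$ is a continuation of $u_j$ anchored at $C_j$.*

*Proof.* Let $Z$ be the union of the phases of $C_j$ and the gaps of $u_j$ adjacent to them. We must show that all phases in question lie in $Z$.

The set $Z$ is open. Suppose that a gap of an extension of $u_j$ has an endpoint in $Z$. Then it meets $Z$. It also lies within a single gap of $u_j$, so it is contained in $Z$.

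For $i>j$, the phase of $t_i$ occurs in $A_{i-1}$, or lies in a gap of $u_{i-1}$ that begins at such a phase. Since $A_{i-1}\subseteq C_j\cup\{t_{j+1},\dots,t_{i-1}\}$, induction shows that the phase of $t_i$ is in $Z$.

A phase of level at least $j$ occurs in $C_j\cup\{t_{j+1},\dots,t_r\}$, and so lies in $Z$. The gaps of $u$ adjacent to it then lie in $Z$ as well. ∎

Call a separator for $i$ *new* if it fires at some point $(u_j,C_j)$ at which no separator for $i$ in $W$ fires. The following is the main step of the paper.

**Proposition 4.5.** *Given a successor $(u,A)$ and a continuation $e$ of $u$, one can find in polynomial time, using membership queries, either a new separator or a standard continuation $\bar e$ that is $A$-equivalent to $e$ and satisfies $L(u\bar e)=L(ue)$.*

*Proof.* A *class* is the set of all events of $e$ with a given phase. We move classes in stages $j=1,\dots,r$. At the start of stage $j$, all phases of $e$ are $j$-anchored. This holds trivially for $j=1$.

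In stage $j$, call the phases of $u$ of level greater than $j$ *barriers*. They include the phases of $A$. Treat each open arc between consecutive barriers in turn. Take its classes in order, starting at the beginning of the arc. Move each class backwards in time until it lies in the first gap of $u$ in that arc, stopping before it meets another class.

No moving class meets a barrier or another class. The moves therefore preserve $A$-equivalence. Since $\mathrm{end}(u)\in A$, the sequence remains a continuation. After stage $j$ all phases are $(j+1)$-anchored, and after stage $r$ the continuation is standard.

By Lemma 3.1, the answer can change only when the moving class arrives at or leaves a phase of $u$. We ask a query at each such step, which makes $O(r^2|e|)$ queries. If the answer never changes, the final continuation is $\bar e$.

Otherwise we obtain a continuation $e_0$ with a class at a phase $\psi$ of $u$, such that moving this class slightly in one direction changes the answer. Let $i\le j$ be the level of $\psi$. Every other class is $j$-anchored, so all phases of $e_0$ are $i$-anchored. By Lemma 4.4,
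$$(a_{i+1},t_{i+1})\cdots(a_r,t_r)\,e_0$$
is described by a column $f$ at $(u_i,C_i)$. We may take all its values $z$ to be even.

None of $t_{i+1},\dots,t_r$ has phase $\psi$, because $\psi$ was dropped at step $i$. The tuples of $f$ that lie exactly at $\psi$ are therefore those of the moving class. Setting their $z$ to $1$ or $-1$, according to the direction, gives a separator that fires at $(u_i,C_i)$. It is new, since otherwise $\psi$ would have been kept in $A_i$. ∎

## 5 Learning with $k$ clocks

We now define the hypothesis and prove that Algorithm 1 terminates within the claimed bound.

### 5.1 The hypothesis

Let $k'\le k+1$ be the largest number of anchors of a state. A location of the hypothesis $H$ is a state $(u,A)$ with an injective assignment of clocks $x_1,\dots,x_{k'}$ to its anchors. It is accepting if $L(u)=1$. The initial location is the initial point with any assignment.

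Each letter and sample time $t$ gives a transition to the chosen cover of the corresponding successor, unless that cover is $\bot$. For a sample other than the tail, the guard requires $\langle x\rangle=\langle t-c\rangle$ for each anchor $c$ and its clock $x$. For the tail, it requires that the clock of $\mathrm{end}(u)$ exceeds $K$. Retained anchors keep their clocks. The anchor $t$ receives one of the remaining clocks, which is reset.

These guards are pairwise disjoint, so $H$ is a DTA. For a state $s=(u,A)$, let $H(s,e)$ be the answer of $H$ on $e$ when it starts in $s$ with its clocks last reset at the anchors. This answer depends only on $s$, the letters of $e$, and the values of $\langle\cdot\rangle$ on differences among the events and anchors.

### 5.2 Correctness

Every counterexample leads to progress.

**Proposition 5.1.** *From a counterexample one can compute in polynomial time a column refinement, a new separator, or a proof that $K<\kappa$.*

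*Proof.* We maintain a state $s=(u,A)$ and a standard continuation $e$ with $H(s,e)\ne L(ue)$. We begin with the initial state and the counterexample, which is standard because $\varepsilon$ has only one gap. Since $H(s,\varepsilon)=L(u)$, the sequence $e$ is nonempty. Let $(a,t)$ be its first event.

We first make $t$ a sample time.

- If $t>\mathrm{end}(u)+K$, shift all of $e$ so that $t$ becomes the tail time. This preserves $H(s,e)$, because the tail successor retains no older anchor. If $K\ge\kappa$, it also preserves $L(ue)$, because all clocks of the target exceed $\kappa$ at both times. A change of answer thus proves $K<\kappa$.
- Otherwise, since $e$ is standard, $t$ is either a sample time or lies in the same open interval as one, with no phase of $u$ in that interval. Apply an increasing bijection of time that commutes with adding $1$, fixes the times of $u$, and maps $t$ to that sample. Both answers are preserved.

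Now write $e=(a,t)e'$. Let $p$ be the successor for $(a,t)$, and $s'$ its chosen cover. Apply Proposition 4.5 to $p$ and $e'$. Unless it returns a new separator, we obtain a column $f$ with all $z\ge0$ and $p(f)=L(ue)$.

If $p(f)\ne s'(f)$, then $f$ is a column refinement. This is always the case when $s'=\bot$, since then $H(s,e)=0$ and $L(ue)=1$.

Otherwise let $e''$ be the instance of $f$ at $s'$, which is standard. As $p$ and $s'$ have the same shape,
$$H(s',e'')=H(s,e)\ne p(f)=s'(f).$$
We continue with $s'$ and the shorter continuation $e''$. ∎

In the third case the learner doubles $K$ and starts a new epoch. It remains to count.

**Theorem 5.2.** *Let $L$ be accepted by a DTA with $n$ locations, $k$ clocks and constants at most $\kappa$, and put $N=n(k\kappa+2)^k$. Algorithm 1 returns a DTA for $L$ in time polynomial in $N$, $|\Sigma|$ and $m$. Every hypothesis has at most $k+1$ clocks. The sizes of the hypotheses and the number of equivalence queries are polynomial in $N$ and $|\Sigma|$ alone.*

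*Proof.* Since $K$ is doubled only when $K<\kappa$, we always have $K\le2\kappa$. A candidate set has at most $k+2$ elements, all within $2K+1\le4\kappa+1$ of the end of its word.

A type therefore involves at most $2k+2$ times. Each is described by the integer part of its distance from the end and the rank of the fractional part of that distance. The number of types of successors and candidate points is thus at most
$$T=(n+1)\,2^k\,(k+2)\,\bigl((2k+2)(4\kappa+2)\bigr)^{2k+2}=N^{O(1)}.$$

Whether a separator fires depends only on the type. Each new separator therefore adds a pair (type, index) for which some member of $W$ fires. This happens at most $(k+2)T$ times, so there are at most $(k+2)T+\log_2\kappa+2$ epochs.

A state has at most $|\Sigma|(2(k+1)K+2)$ successors. Lemma 2.1 now bounds the number of states and column refinements in each epoch. By Proposition 5.1, the algorithm stops after polynomially many equivalence queries, and it stops only with a correct hypothesis.

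A hypothesis has at most $T(k+1)!$ locations. Words of successors have length at most $T$, columns in $E$ have length at most $m$, and separators have length at most $T+m$. Their integer parts have polynomially many bits. Every step therefore takes polynomial time. ∎

The number $N$ is polynomially related to the number of pairs of a location and a clock region [1].

## 6 Learning with one clock

The algorithm above samples every unit interval, which is too slow for binary constants. For one clock we sample only at guard boundaries.

Let $\Gamma$ consist of $0$ and the constants of the target, and put $g=|\Gamma|$. Write $\mathrm{val}(u)$ for the value of the target's clock after $u$. A word is *half-integral* if all its times lie in $\frac12\mathbb N$.

### 6.1 Points and successors

**Definition 6.1.** A *point* is now a pair $p=(u,\tau)$, where $u$ is half-integral and $\tau$ is a time of $u$. Its *age* is $\mathrm{end}(u)-\tau$. The initial point is $(\varepsilon,0)$.

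A *column* is a timed word $f$, and $p(f)=L(u(f+\tau))$ whenever $f+\tau$ is a continuation of $u$. A point $s$ is *compatible* with $p$ if its age is at most that of $p$. The *type* of $p$ consists of the location after $u$, $\mathrm{val}(u)$ and the age.

The elements of $W$ are now *witnesses*, that is, pairs $(f,f')$ of $\{\frac12\}$-equivalent timed words. A witness *fires* at a half-integral word $v$ if
$$L(v(f+\mathrm{end}(v)))\ne L(v(f'+\mathrm{end}(v))).$$
Firing depends only on the location and clock value after $v$. By Lemma 3.1, it implies that $\mathrm{val}(v)$ is an integer.

Each state $s=(u,\tau)$ carries a set of integer *breakpoints*. This set is initially $\{0\}$ if the age is $0$, and empty otherwise. Positive ages will never be integers. Removing the breakpoints from $\{y\in\frac12\mathbb N\mid y\ge\mathrm{age}(s)\}$ leaves maximal runs of consecutive elements, called *blocks*. The least element of a block is not an integer.

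Fix a letter $a$ and put $v_y=u(a,\tau+y)$. The successors of $s$ are as follows.

- A breakpoint $c$ gives $(v_c,\tau+c)$. Its transition has guard $x=c$ and resets $x$.
- A block $I$ with least element $h$ gives a transition with guard $\langle x\rangle\in I$. If some member of $W$ fires at $v_h$, the transition resets $x$ and the successor is $(v_h,\tau+h)$. Otherwise it does not reset, and the successor is $(v_h,\tau)$.

We call $v_h$ a *block sample*. The hypothesis has locations $S$, and $(u,\tau)$ accepts if $L(u)=1$. Each transition leads to the chosen cover of its successor. This is a one-clock DTA.

Put $\mathrm{off}(s)=\mathrm{val}(u)-\mathrm{age}(s)$, so that the target's clock reads $\mathrm{off}(s)+y$ at time $\tau+y$. Call $s$ *aligned* if $\mathrm{off}(s)$ is an integer. Call an integer $c$ *genuine* for $s$ if $\mathrm{off}(s)+c\in\Gamma$. The learner will add only genuine breakpoints, which keeps the number of types small.

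**Lemma 6.2.** *If all added breakpoints are genuine, then every state or successor $s=(u,\tau)$ satisfies one of the following:*

1. $\mathrm{off}(s)\in\Gamma$ *and* $\mathrm{val}(u)\in\Gamma\cup(\Gamma+\frac12)$;
2. $\mathrm{val}(u)=0$ *and* $\mathrm{age}(s)\in\Gamma-\Gamma+\frac12$.

*Hence at most $3(n+1)g^2$ types occur. Moreover, the clock value after a block sample is $0$ or is not an integer.*

*Proof.* The initial point satisfies (1). Any state of age $0$ that satisfies (1) has $0$ as a genuine breakpoint.

Suppose that $s$ satisfies (1). The successor at a breakpoint has age $0$ and clock value in $\Gamma$, so it satisfies (1). For a block with least element $h$, we have $\mathrm{off}(s)+h\in\Gamma+\frac12$. If the target does not reset there, no witness fires, the offset is unchanged, and (1) holds. If it resets, the successor has value $0$ and age $0$ or $h$, giving (1) or (2).

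Suppose that $s$ satisfies (2). Then $s$ is not aligned and has no genuine breakpoint. Its only block begins at its age, so no time elapses and the value remains $0$. Each successor again satisfies (1) or (2). ∎

Call a witness *new* if it fires at a block sample at which no member of $W$ fires. The clock value after that sample must be $0$. Each new witness therefore accounts for another location, and there are at most $n+1$ of them.

### 6.2 Finding breakpoints

A *shift pair* at $u$ consists of continuations $e$ and $e+\delta$ that receive different answers. Such a pair reveals the phase of the hidden clock.

**Lemma 6.3.** *From a shift pair at a half-integral word $u$ one can, in polynomial time, either find a witness that fires at $u$ or establish that $\mathrm{val}(u)$ is not an integer. If $s=(u,\tau)$ is a state, one can therefore find a new witness or establish that $s$ is aligned.*

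*Proof.* Let $q$ be an even common denominator of $\delta$ and the times of $e$. Bisect over the shifts that are multiples of $1/(2q)$. This gives continuations $e_0$ and $e_2=e_0+\eta$ with different answers, where $\eta=\pm1/(2q)$ and the times of $e_0$ are multiples of $1/q$.

Obtain $e_1$ from $e_0$ by adding $\eta$ only to the events with the phase of $\mathrm{end}(u)$. Distinct phases of $e_0$ are at least $1/q$ apart. Hence $e_1$ is a continuation, $e_0$ and $e_1$ are $\{\mathrm{end}(u)+\frac12\}$-equivalent, and $e_1$ and $e_2$ are $\{\mathrm{end}(u)\}$-equivalent.

If the answers on $e_0$ and $e_1$ differ, subtracting $\mathrm{end}(u)$ from both gives a witness. Otherwise those on $e_1$ and $e_2$ differ, and $\mathrm{val}(u)$ is not an integer by Lemma 3.1.

A state of age $0$ is aligned by Lemma 6.2. For a state of positive age, $u$ is a block sample at which no member of $W$ fires. So a witness firing at $u$ is new, while a non-integer value places the state in case (1) of Lemma 6.2. ∎

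We can now analyse counterexamples. A change of answer between two neighbouring times need not be caused by the current guard, so the proof has to exclude the other explanations.

**Proposition 6.4.** *From a counterexample one can compute in polynomial time a column refinement, a new witness, or an integer that is genuine for some state and lies in one of its blocks.*

*Proof.* Let $H(s,f)$ be the answer of the hypothesis on $f$ when it starts in $s$ with its clock last reset at time $0$. We maintain a state $s=(u,\tau)$ and a column $f$ such that $s(f)$ is defined and differs from $H(s,f)$. We begin with the initial state and the counterexample. As before, $f=(a,t)f'$ is nonempty.

Replace $f$ by a $\{0\}$-equivalent word $\bar f$ with first time $\langle t\rangle$ and common denominator $2|f|+2$. Then $s(\bar f)$ is defined, and $H(s,\bar f)=H(s,f)$. If $s(\bar f)\ne s(f)$, then $s$ is not aligned, by Lemma 3.1. Its age is then not an integer, and $(f-\mathrm{age}(s),\bar f-\mathrm{age}(s))$ is a new witness. We may therefore assume $t\in\frac12\mathbb N$.

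Let $p$ be the successor for the breakpoint or block containing $t$. Put $f''=f'-t$ if its transition resets, and $f''=f'$ otherwise.

Suppose that $p(f'')=s(f)$, as always holds at a breakpoint. Let $s'$ be the chosen cover of $p$. Either $f''$ is a column refinement, or $s'\ne\bot$ and we continue with $s'$ and the shorter column $f''$.

It remains to treat a block with least element $h\le t$ for which $p(f'')\ne s(f)$. Put
$$F(y,\delta)=L(v_y(f'+\tau+\delta)).$$
We use two observations.

**(a)** Suppose that $s$ is aligned and no genuine integer lies between $y$ and $y'$, inclusive. Then the target takes the same transition at both times. If that transition resets, $F(y,\delta)=F(y',\delta+y'-y)$. If it does not, $F(y,\delta)=F(y',\delta)$ whenever both sides are defined.

**(b)** Suppose that some witness fires at exactly one of $v_h$ and $v_y$, for a non-integer $y$ in the block. Then we can finish as follows. Bisection gives non-integers $y'$ and $y'+1$ in the block such that it fires at exactly one of $v_{y'}$ and $v_{y'+1}$. One of its two words, preceded by the event $a$, then gives a shift pair at $u$. By Lemma 6.3 we find a new witness or learn that $s$ is aligned. In the latter case, the target resets at the time where the witness fires, since its clock passes from a non-integer to an integer value. The same transition at the other time would make the witness fire there too. So $y'+\frac12$ is genuine, by (a).

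*Case 1: the block's transition resets.* The function $y\mapsto F(y,y-t)$ differs at $h$ and $t$. By bisection, it differs at an integer $c$ and at $y=c\pm\frac12$, both in $[h,t]$. This is a shift pair at $u$, so by Lemma 6.3 we may assume that $s$ is aligned. Some member of $W$ fires at $v_h$, and by (b) we may assume that it fires at $v_y$. The target then resets at $y$, and (a) shows that $c$ is genuine.

*Case 2: the block's transition does not reset.* Bisection now gives an integer $c$ and $y=c\pm\frac12$ in $[h,t]$ with $F(c,0)\ne F(y,0)$. Query $F(y,y-c)$, which is defined because $c\le t$.

If $F(y,y-c)\ne F(c,0)$, we have a shift pair at $u$ and may assume that $s$ is aligned. Both conclusions of (a) fail, so $c$ is genuine.

Otherwise $F(y,y-c)\ne F(y,0)$, which is a shift pair at $v_y$. Apply Lemma 6.3 to it. If $\mathrm{val}(v_y)$ is not an integer, then the target does not reset at $y$ and $s$ is aligned, so $c$ is genuine by (a). If we obtain a witness firing at $v_y$, then either it fires at $v_h$ and is new, or (b) applies. ∎

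In the third outcome, the learner adds the integer to the breakpoints of that state and stays in the same epoch.

**Theorem 6.5.** *Let $L$ be accepted by a one-clock DTA with $n$ locations and constants at most $\kappa$, and let $g$ be the number of distinct constants, counting $0$. Algorithm 1 learns $L$ with one-clock hypotheses in time polynomial in $n$, $g$, $|\Sigma|$, $\log\kappa$ and $m$. The number of equivalence queries is polynomial in $n$, $g$ and $|\Sigma|$ alone.*

*Proof.* There are at most $n+2$ epochs. By Lemma 6.2, each has at most $T=3(n+1)g^2$ states. A state receives at most $g$ breakpoints, so it has at most $|\Sigma|(2g+1)$ successors over the epoch. Lemma 2.1 and Proposition 6.4 now bound the number of equivalence queries.

Words of successors have at most $T$ events, with delays at most $\kappa+1$. Columns have polynomial size in $m$. A witness is derived from a column or an earlier witness by prefixing at most one event and applying Lemma 6.3 at most twice. Since $|W|\le n+1$, all words have polynomial bit length, and every bisection takes polynomially many steps. ∎

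## 7 Comparison with Boolean formulas

Can the dependence on $\kappa$ be made polylogarithmic for more clocks? Can the dependence on $k$ be made polynomial? We answer both questions using a theorem of Angluin and Kharitonov [5]:

> If testing quadratic residues modulo a composite, inverting RSA, or factoring Blum integers is intractable, then Boolean formulas are not polynomially predictable with membership queries.

**Theorem 7.1.** *Under any of these assumptions, neither of the following classes is learnable in time polynomial in the binary size of the target and $m$:*

1. *DTAs with two clocks;*
2. *DTAs with any number of clocks and constants in $\{0,1\}$.*

*This holds even for randomised learners with arbitrary hypotheses that can be evaluated in polynomial time.*

*Proof.* Let $\varphi$ be a formula with $\ell$ variables and at most $r\ge2$ leaves, with negations only at the leaves. Short-circuit evaluation visits leaves from left to right. The current leaf and its value determine the next leaf or the final result.

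For each class we give an injective encoding $\mathrm{enc}$ of $\{0,1\}^\ell$ that depends only on $\ell$ and $r$, and a DTA of polynomial size that accepts exactly $\{\mathrm{enc}(b)\mid\varphi(b)=1\}$.

(1) The automaton reads $r$ segments of $\ell$ bits $b_{ji}$. For $j\ge2$ put $w_{ji}=3^{(j-2)\ell+i-1}$. One clock is reset at every letter. It requires the delay before $b_{ji}$ to be $b_{ji}w_{ji}$ for $j\ge2$, and the delay before $b_{1i}$ to be $(1-b_{1i})\sum_{j\ge2}w_{ji}$. The total duration is
$$\sum_{j\ge2}\sum_i(1+b_{ji}-b_{1i})\,w_{ji}.$$
The other clock checks, at the last letter, that this equals $\sum_{j\ge2}\sum_i w_{ji}$. By uniqueness of ternary expansions, this holds exactly when all segments are equal. The location stores the input position and the current leaf or result, and leaf $j$ is evaluated during segment $j$. Let $\mathrm{enc}(b)$ consist of $r$ copies of $b$ with these delays.

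(2) Let $\mathrm{enc}(b)$ be $b\,0^r$ with every letter at time $1$. A clock that is never reset enforces these times. The $i$-th letter resets clock $x_i$ exactly when $b_i=1$. During the remaining $r$ letters, the automaton evaluates $\varphi$ using the guards $x_i=0$ and $x_i=1$.

In both cases, the encoding can be computed, recognised and inverted in polynomial time. A membership query on a timed word therefore costs at most one query to $\varphi$. Equivalence queries can be replaced by tests on random labelled examples in the standard way [4], and all resulting counterexamples have polynomial size. A polynomial-time learner would thus give a polynomial-time predictor for formulas. ∎

## 8 Related work

Grinchtein, Jonsson and Leucker [9] learn event-recording automata, whose resets are fixed by the letters. Vaandrager, Bloem and Ebrahimi [16] learn Mealy machines with one timer, whose timeouts are observable.

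The closest work on one-clock DTAs is that of An, Chen, Zhan, Zhan and Zhang [2] and of Doveri, Ganty and Srivathsan [8]. Both first assume a teacher who reports resets, and then remove that assumption at exponential cost. Xu, An and Zhan [19] reduce the number of queries by passing the unknown resets to an SMT solver. The use of half-integral words to represent one-clock behaviour appears in [8].

For several clocks, Waga [18] and Teng, Zhang and An [15] give learners without a bound polynomial in the region graph. Waga's cells are symbolic and describe all interleavings of a prefix with a suffix. In the passive setting, Verwer, de Weerdt and Witteveen [17] found a boundary between one and two clocks for identification from polynomial data.

Several ingredients of our proofs are borrowed. The implicit zero rows follow [20], which also uses one-bit cells. Replacing a prefix by its representative, one step at a time, is due to Rivest and Schapire [14]. Testing whether a value must be remembered by perturbing it is familiar from register automata learning [10]. Invariance under deformations of time is studied in [6, 7], and learning interval guards from sample points in [12]. Theorem 7.1 combines the repeated-input reduction of Pitt and Warmuth [13] with the two-clock encoding of subset sums in [11]. What we add is the extraction of reusable separators (Proposition 4.5), the certification of guard boundaries (Proposition 6.4), and the resulting bounds.

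## 9 Discussion and future work

We have shown that hidden resets do not prevent efficient learning. DTAs are learnable in time polynomial in their region graph, and one-clock DTAs in time polynomial in their binary size. Under standard assumptions, polynomial time extends neither to two clocks with binary constants nor to an unbounded number of clocks.

Our hypotheses need not be minimal, and for $k\ge2$ they may use one clock more than the target. It would be interesting to remove that clock. We have not optimised the exponents or implemented the algorithms. Reusing the table across epochs, and working with zones in place of regions, are natural first steps towards a practical learner.
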